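# Exact transporting states and delocalization of a quantum particle in the Hall configuration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum particle on a square lattice in crossed electric and magnetic fields is expected to be localized whenever the electric field has an irrational direction. We prove that this expectation fails for every irrational direction. For each direction off the lattice axes and each sufficiently small Peierls phase $\alpha$, there are nearest-neighbor hopping amplitudes at which tunneling out of the transporting islands vanishes exactly. A fraction $\alpha$ of all states then has absolutely continuous spectrum and drifts forever, and for an irrational direction no localized state exists. For Diophantine directions the whole spectrum is absolutely continuous, and a wave packet splits into two parts that move in opposite directions without spreading.

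## I. Introduction

Quantum mechanics seldom lets a particle stay forever where classical mechanics would trap it. There are exceptions, because a tunneling amplitude can vanish. This paper describes one such exception for a particle on a square lattice, in an in-plane electric field $\mathbf F$ and a perpendicular magnetic field.

The eigenstates of this system are called Landau-Stark states. The central assertion of the review by Kolovsky and Mantica [1] is that they are extended when $\beta=F_x/F_y$ is rational, and localized, with pure point spectrum, when $\beta$ is irrational. The second statement was conjectured in [2] for equal hopping amplitudes, and is argued in Sec. III of [1] for general amplitudes. In this picture a packet placed in a classical transporting island drifts for a long time, but eventually tunnels out and stops [1,3]. At zero magnetic field, localization does hold for all irrational directions. Gao, Li and Sun [4] recently proved that for most directions it survives weak decaying potentials.

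A mechanism that can prevent localization is known from quasi-periodic driving. Cocycles in compact groups may have non-zero degree, which obstructs reducibility [5–7]. The work closest to ours is that of Crowley, Martin and Chandran [8]. They related such behavior to Chern numbers, found it unstable under generic perturbations, and realized it by adding specially designed counter-diabatic terms. These results do not tell whether it ever occurs for an irrational direction in the unmodified model of [1].

Our aim is to prove that it does, in every irrational direction, and to locate the parameters where it happens. The proof borrows several tools: Gaussian projections in rotation algebras [11,12], the harmonic approximation for Harper's operator [13], complex translations [14], positive commutators [15], and a KAM iteration [17]. It also uses the idea that an embedded eigenvalue persists under finitely many conditions [16].

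Section II defines the model and states the results. In Sec. III we construct an approximate transporting subspace and show that it has a single decay channel. In Sec. IV we close this channel. Section V treats Diophantine directions, and Sec. VI lists open problems.

## II. Preliminaries

### A. The model

On $\ell^2(\mathbb Z^2)$, with position operator $\mathbf R=(X,Y)$, the Hamiltonian of [1] is

$$H=-\frac{J_x}{2}(U+U^*)-\frac{J_y}{2}(V+V^*)+\mathbf F\cdot\mathbf R,\tag{1}$$

where $(U\psi)_{l,m}=\psi_{l+1,m}$ and $(V\psi)_{l,m}=e^{2\pi i\alpha l}\psi_{l,m+1}$. We take $\alpha,F_x,F_y>0$, since other signs follow by reflections and complex conjugation. The magnetic translations $\psi_{l,m}\mapsto e^{-2\pi i\alpha n_1m}\psi_{l-n_1,m-n_2}$ commute with $U,V$ and shift the energy by $\mathbf F\cdot n$. We write

$$\mathbf R(t)=e^{itH}\mathbf Re^{-itH},\qquad \mathbf v^*=(F_y,-F_x)/2\pi\alpha$$

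for the evolved position and the classical drift velocity.

Let $\mathcal A$ be the $C^*$-algebra generated by $U,V$, and let $\mathcal T(A)=\langle\delta_0,A\delta_0\rangle$ be the trace per site. A projection $P\in\mathcal A$ with $[X,P],[Y,P]\in\mathcal A$ has the Chern number

$$\mathrm{Ch}(P)=2\pi i\,\mathcal T\big(P[[X,P],[Y,P]]\big).\tag{2}$$

We use the following standard facts [9–11].

- $\mathrm{Ch}(P)$ is an integer, and it is the same for projections at distance less than one.
- $\mathcal T(P)\in\mathbb Z\pm\alpha\,\mathrm{Ch}(P)$.
- If $\lambda_1/\lambda_2$ is not real, then $P(\lambda_1X+\lambda_2Y)P$ is Fredholm on $\operatorname{Ran}P$, with index $\pm\mathrm{Ch}(P)$.

### B. Statement of results

**Theorem 1.** *Let $\beta$ lie in a compact subset of $(0,\infty)$. There are $\alpha_0,C>0$ such that, for $0<\alpha<\alpha_0$ and any $\mathbf F$ with $F_x/F_y=\beta$, one can choose*

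$$J_x=\frac{F_y}{2\pi\alpha}\Big[1+\frac{\pi\alpha}{\sqrt3}\beta^{1/3}+O(\alpha^2)\Big],\qquad J_y=\frac{F_x}{2\pi\alpha}\Big[1+\frac{\pi\alpha}{\sqrt3}\beta^{-1/3}+O(\alpha^2)\Big]\tag{3}$$

*so that $H$ commutes with a projection $\Pi\in\mathcal A$ with $\mathcal T(\Pi)=\alpha$ and $|\mathrm{Ch}(\Pi)|=1$. On $\operatorname{Ran}\Pi$ the spectrum is absolutely continuous and fills the real line, and*

$$\|(\mathbf R(t)-\mathbf R-t\mathbf v^*)\Pi\|\le C\alpha|\mathbf v^*||t|+C/\alpha.\tag{4}$$

*If $\beta$ is irrational, $H$ has no eigenvalues at all.*

We call $\beta$ Diophantine if $|\beta n_1+n_2|\ge c|n|^{-\tau}$ for some $c,\tau>0$ and all integer vectors $n\ne0$. An example is $\beta=(\sqrt5-1)/4$, the irrational direction used throughout [1].

**Theorem 2.** *If $\beta$ is Diophantine and $\alpha<\alpha_0(\beta)$, the Hamiltonian of Theorem 1 has purely absolutely continuous spectrum, and*

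$$\sup_{t}\Big\|\mathbf R(t)-\mathbf R-t\,\mathbf v^*\Big(\Pi-\frac{\alpha}{1-\alpha}(1-\Pi)\Big)\Big\|<\infty.\tag{5}$$

One may also fix the lattice and vary only the fields.

**Corollary 3.** *(a) For any positive $J_x\ne J_y$ there is an open interval of directions $\beta$, for each of which the conclusions of Theorem 1 hold at suitable $\alpha$ and $|\mathbf F|$.*

*(b) For $J_x=J_y>0$ and every small $\alpha>0$, there is a non-empty open set of fields in which a dense $G_\delta$ subset has irrational direction and gives no eigenvalues.*

## III. The case $\alpha\ll1$

In this section constants are independent of $\alpha$ and locally uniform in $\beta$. For functions and integral kernels, $O(\alpha^k)$ refers to every Schwartz seminorm.

### A. The driven Harper operator near the bifurcation

On $L^2(\mathbb R)$ let $u$ be the coordinate and $w=-i\,d/du$. Put

$$\rho=(\sqrt3/2)^{1/2},\qquad a_{1,2}=\rho\,(u\pm w/\sqrt3),\qquad \epsilon_{1,2}=(2\pi\alpha)^{1/2}\beta^{\mp1/6}.$$

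Then $[a_2,a_1]=i$ and $w=\rho(a_1-a_2)$. The substitution

$$U\to ie^{-i\epsilon_2a_2},\qquad V\to-ie^{i\epsilon_1a_1},\qquad X\to a_1/\epsilon_2,\qquad Y\to a_2/\epsilon_1\tag{6}$$

preserves the relation $UV=e^{2\pi i\alpha}VU$ and the commutators of $X,Y$ with $U,V$.

Both realizations of the rotation algebra are faithful. Indeed, in both the phase rotations of $U,V$ are unitarily implemented, and averaging over them gives the faithful trace. We can therefore transfer norms and inequalities in $\mathcal A$, and commutators with its elements, between the lattice and the line.

Under (6), $H$ becomes $\varkappa K_\nu$, where $\varkappa=(2\pi\alpha F_xF_y)^{1/2}/6$ and

$$K_\nu=\sum_{j=1,2}\Big[6\epsilon_j^{-2}a_j-(6\epsilon_j^{-2}+\sqrt3+\nu_j)S_j\Big],\qquad S_j=\frac{\sin\epsilon_ja_j}{\epsilon_j}.\tag{7}$$

The real parameters $\nu_j$ are defined by

$$J_y=\frac{F_x}{2\pi\alpha}\Big[1+\frac{\epsilon_1^2}{6}(\sqrt3+\nu_1)\Big],\qquad J_x=\frac{F_y}{2\pi\alpha}\Big[1+\frac{\epsilon_2^2}{6}(\sqrt3+\nu_2)\Big].\tag{8}$$

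Thus (3) means $\nu=O(\alpha)$, which we assume from now on. Classically, this places us next to the bifurcation where the four stationary points of the driven Harper Hamiltonian merge.

By Taylor's formula, $K_\nu f=K^{\rm cub}f+O(\alpha)$ for Schwartz $f$, where

$$K^{\rm cub}=a_1^3+a_2^3-\sqrt3(a_1+a_2)=2\rho^3(wuw+u^3-2u).$$

The same holds after a fixed imaginary shift of $u$. Up to a factor, $K^{\rm cub}$ is the cubic term of Gribov's operator [19]. With $\xi=\pi^{-1/4}e^{-u^2/2}$, differentiation gives $K^{\rm cub}(\xi\varphi)=-2\rho^3\xi^{-1}(u\xi^2\varphi')'$. In particular,

$$K^{\rm cub}\xi=0,\qquad K^{\rm cub}(\xi\log u)=4\rho^3u\xi.\tag{9}$$

The first identity provides a trapped state. The second will show that the parameters $\nu_j$ control its decay.

### B. Complex translations and periodization

Every $A\in\mathcal A$ has a Fourier series in the monomials $U^kV^l$. For a real linear form $a$ in $a_1,a_2$, the derivation $D_a=[a,\cdot]$ multiplies the coefficients by a real linear function of $(k,l)$. We write $D$ for the derivation given by the linear part of (7).

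Set $A(s)=e^{-sD_w}A$ and $f_s=e^{-sw}f$. Both operations replace $u$ by $u+is$. The series with $A(\pm s)\in\mathcal A$ form a Banach $*$-algebra $\mathcal B_s$, with

$$\|A\|_s=\max_\pm\|A(\pm s)\|,\qquad A^*(s)=A(-s)^*.$$

Polynomials are dense in $\mathcal B_s$ by Fejér's theorem. The norm increases with $s$ by the three-lines theorem. For $s'<s$, the map $D_w:\mathcal B_s\to\mathcal B_{s'}$ is bounded by Cauchy's estimate. For vectors in the domains of $e^{\pm sw}$ we have

$$\langle f,Af'\rangle=\langle f_{\mp s},A(\pm s)f'_{\pm s}\rangle.\tag{10}$$

The Dyson series extends this rule to propagators.

Let $T_n$ be the phase-space translation that shifts $(a_1,a_2)$ by $z_n=(2\pi n_1/\epsilon_1,2\pi n_2/\epsilon_2)$. It commutes with $\mathcal A$. For an operator $A$ with Schwartz kernel, define

$$A^\sharp=\sum_{n\in\mathbb Z^2}T_nAT_n^*.$$

Its Weyl symbol is the periodization of the symbol of $A$. Poisson summation gives $A^\sharp\in\mathcal A$ and $\mathcal T(A^\sharp)=\alpha\operatorname{Tr}A$. Periodization commutes with $D_a$, with complex translation, and with multiplication by $U,V$.

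**Lemma 1.** *For bounded Schwartz families $A,B,f$, the following hold up to errors of norm $O(\alpha^\infty)$:*

$$\|A^\sharp\|\le\|A\|,\qquad A^\sharp B^\sharp=(AB)^\sharp,\qquad A^\sharp f=Af.$$

*Proof.* We have $|z_n|\ge c|n|\alpha^{-1/2}$. All Schwartz seminorms of $AT_nB$ and $AT_nf$ are $O(|z_n|^{-k})$ for every $k$. The Cotlar–Stein lemma now gives the first claim. The second follows by applying the first to $\sum_{n\ne0}AT_nBT_n^*$, and the third by direct summation. ∎

Let $p=|\xi\rangle\langle\xi|$. By Lemma 1, $(p^\sharp)^2-p^\sharp$ and its derivatives are $O(\alpha^\infty)$ in $\mathcal B_s$. Hence the power series

$$P_0=\tfrac12+(p^\sharp-\tfrac12)\big[1+4((p^\sharp)^2-p^\sharp)\big]^{-1/2}\tag{11}$$

defines a projection that equals $p^\sharp$ to the same accuracy. Equation (9) gives $\|[K_\nu,P_0]\|_s=O(\alpha)$. Moreover,

$$\mathrm{Ch}(P_0)=i\operatorname{Tr}\,p[[a_1,p],[a_2,p]]+O(\alpha^\infty)=-1+O(\alpha^\infty),$$

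and $\mathcal T(P_0)=\alpha+O(\alpha^\infty)$. By the facts in Sec. II A, both error terms vanish for small $\alpha$.

Call a pair $(P,\nu)$ *admissible* if $P$ is a projection with $P,D_{a_j}P\in\mathcal B_s$ and

$$|\nu|+\|P-p^\sharp\|_s+\|[K_\nu,P]\|_s=O(\alpha).$$

Such a $P$ has the trace and Chern number of $P_0$. We put

$$Q=1-P,\qquad B=Q[K_\nu,P],\qquad K'=K_\nu-B-B^*.$$

Then $[K',P]=0$, so $\mathcal L=[K',\cdot]$ acts on elements of the form $x=QxP$.

### C. Separation of velocities

**Lemma 2.** *Fix a sufficiently small $s>0$ and put $\gamma=\rho s/2$. For an admissible pair and small $\alpha$, the bounded operator $M=\operatorname{Im}K'(s)=-\operatorname{Im}K'(-s)$ satisfies, as a quadratic form,*

$$M\ge2\gamma\ \text{ on }\operatorname{Ran}Q(\pm s),\qquad M=O(\alpha)\ \text{ on }\operatorname{Ran}P(\pm s).\tag{12}$$

*Proof.* From (7),

$$M=\rho s\sum_j6\epsilon_j^{-2}(1-\theta_j\cos\epsilon_ja_j)+O(\alpha),\qquad \theta_j=1+\frac{\epsilon_j^2}{6}(\sqrt3+\rho^2s^2)+O(\alpha^2).$$

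For $s\le1$ this gives

$$M\ge\rho s(N-3\sqrt3)-O(\alpha),\qquad N=\sum_j6\epsilon_j^{-2}(1-\cos\epsilon_ja_j).\tag{13}$$

We need a lower bound on the Harper operator $N$. Let $g\propto e^{-\sqrt3u^2/2}$ be the normalized ground state of $a_1^2+a_2^2$. Write $p_g=|g\rangle\langle g|$, and let $g_z$ be the translate of $g$ to $z\in\mathbb R^2$. The map

$$\mathrm{Op}(f)=\int f(z)|g_z\rangle\langle g_z|\,\frac{d^2z}{2\pi}$$

preserves positivity, with $\mathrm{Op}(1)=1$ and $\mathrm{Op}(\cos\epsilon z_j)=e^{-\epsilon^2/4}\cos\epsilon a_j$.

Fix $r$ and let $f_r=(r^2-|z|^2)_+$. The classical symbol of $N$ is at least $3r^2-3\sum_nf_r(z-z_n)-O(\alpha)$. Therefore

$$N\ge3r^2-3-3\,\mathrm{Op}(f_r)^\sharp-O(\alpha).$$

The operator $\mathrm{Op}(f_r)$ is diagonal in the oscillator basis, with decreasing eigenvalues

$$\lambda_k=\frac1{k!}\int_0^\infty(r^2-2t)_+\,t^ke^{-t}dt.$$

For fixed $k$, $\lambda_k-r^2\to-2(k+1)$ as $r\to\infty$. Apply Lemma 1 to $\mathrm{Op}(f_r)-(\lambda_0-\lambda_1)p_g$, whose norm is $\lambda_1$. This gives $N\ge9-6p_g^\sharp$ up to an error that is small for large $r$ and then small $\alpha$. In particular,

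$$N\ge8-6p_g^\sharp.\tag{14}$$

By Lemma 1, the form $p_g^\sharp$ on $\operatorname{Ran}Q(\pm s)$ is at most $\|(1-p(\pm s))^*g\|^2+O(\alpha)$. At $s=0$ the first term equals $1-2\cdot3^{1/4}/(1+\sqrt3)<0.04$. So the form is at most $1/6$ for small $s$, and (13), (14) prove the first claim.

For the second claim, note that $\|M\|=O(1/\alpha)$ and $\|Mp^\sharp(s)\|=O(1)$. Hence replacing $P(s)$ by $p^\sharp(s)$ changes $P(s)^*MP(s)$ by $O(\alpha)$. What remains is $O(\alpha)$ by Lemma 1, because $K_\nu(s)\xi_s=O(\alpha)$. The case $-s$ is identical. ∎

Differentiating the norm of a solution and using (12), we obtain for $t\ge0$

$$\|e^{\pm itK'(\pm s)}Q(\pm s)\|\le Ce^{-2\gamma t},\qquad \|e^{\mp itK'(\pm s)}P(\pm s)\|\le Ce^{\gamma t}.\tag{15}$$

For real $E$ and $b\in Q\mathcal B_sP$, the equation $(\mathcal L-E)x=b$ therefore has the two solutions

$$G_\pm^Eb=\mp i\int_0^\infty e^{\pm it(\mathcal L-E)}b\,dt,\qquad \|(G_\pm^Eb)(\pm s)\|\le C\|b(\pm s)\|.\tag{16}$$

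These are formal Fourier series, each controlled on one edge of the strip only. If they coincide, they define a solution in $Q\mathcal B_sP$ of norm at most $C\|b\|_s$.

### D. The decay channel

**Lemma 3.** *For an admissible pair and real $E$, the space $\{b:G_+^Eb=G_-^Eb\}$ has complex codimension at most one in $Q\mathcal B_sP$.*

*Proof.* Let $\mathcal H$ be the Hilbert space of Fourier series, with scalar product $\mathcal T(x^*y)$. The map $A\mapsto A\delta_0$ identifies it with the lattice space. For $y=Q(s)yP(s)$ in the domain of $D$,

$$\operatorname{Im}\mathcal T(y^*[K'(s),y])=\mathcal T(y^*My)-\mathcal T(yMy^*).$$

Since $y^*=P(-s)y^*$, Lemma 2 applies to both terms. Treating $-s$ in the same way, we get for $x=QxP$

$$\pm\operatorname{Im}\big\langle x(\pm s),((\mathcal L-E)x)(\pm s)\big\rangle_{\mathcal H}\ge\gamma\|x(\pm s)\|_{\mathcal H}^2.\tag{17}$$

In particular, each solution (16) is unique in the corresponding weighted space.

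For small $\eta>0$, consider on $Q\mathcal HP$ the operator

$$\mathcal L_\eta x=(\mathcal L-E)x-i\eta\,Q(D_wx)P.$$

Up to a bounded term, it is the compression of $\Lambda=D-i\eta D_w$, a diagonal operator with compact resolvent. On $P\mathcal H$ the compression of $\Lambda$ has index $\pm1$. This is the sum of its indices on $P\mathcal HP$ and $P\mathcal HQ$, because the off-diagonal blocks are bounded.

The antiunitary map $x\mapsto x^*$ turns $\Lambda$ into $-\Lambda^*$. It preserves $P\mathcal HP$, so the index there is zero. It also maps $P\mathcal HQ$ onto $Q\mathcal HP$. Thus $\mathcal L_\eta$ has index $\pm1$.

Let $\|x\|_*^2=\sum_\pm\|x(\pm s)\|_{\mathcal H}^2$. If $\|\mathcal L_\eta x\|_*$ is finite, so is $\|x\|_*$. To see this, separate finitely many Fourier modes and invert $\Lambda$ on the others. The resulting Neumann series converges in both norms.

Now add the two inequalities (17), with $\mathcal L_\eta$ in place of $\mathcal L-E$. If $d(n)$ is the multiplier of $D_w$, the term $-i\eta D_w$ contributes

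$$2\eta\sum_nd(n)\sinh(2s\,d(n))\,|x_n|^2\ge0.$$

The difference $Q(D_wx)P-D_wx=[D_wP,x]$ is bounded in $\|\cdot\|_*$. For small $\eta$ we conclude that

$$\|x\|_*\le(2/\gamma)\|\mathcal L_\eta x\|_*.$$

So $\mathcal L_\eta$ is injective, and its range has codimension one.

Given $b,b'\in Q\mathcal B_sP$, there are therefore a unit vector $(c_\eta,c_\eta')\in\mathbb C^2$ and a solution of $\mathcal L_\eta x_\eta=c_\eta b+c_\eta'b'$, with $\|x_\eta\|_*$ bounded as $\eta\to0$. A weak limit solves $(\mathcal L-E)x=cb+c'b'$, with $(c,c')\ne0$ and $\|x\|_*<\infty$. By uniqueness, $x$ equals both $G_\pm^E(cb+c'b')$. ∎

For the rest of this section and for Sec. IV, the objects $P,Q,B,\mathcal L$ refer to the pair $(P_0,0)$, and $G_\pm=G_\pm^0$. Define the tunneling amplitude

$$\ell(b)=\big\langle(u\xi)_{-s},(G_+b)(s)\,\xi_s\big\rangle-\big\langle(u\xi)_{s},(G_-b)(-s)\,\xi_{-s}\big\rangle.$$

By (16), $|\ell(b)|\le C\|b\|_s$. Put $b_j=QS_jP$.

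**Lemma 4.** *For small $\alpha$, $G_+b=G_-b$ holds if and only if $\ell(b)=0$. The map $\nu\mapsto\ell(\nu_1b_1+\nu_2b_2)$ from $\mathbb R^2$ to $\mathbb C$ has a uniformly bounded inverse.*

*Proof.* Let $b_0=Q(|u\xi\rangle\langle\xi|)^\sharp P$. Since $w\xi=iu\xi$,

$$b_{1,2}=\rho(1\pm i/\sqrt3)\,b_0+O(\alpha).\tag{18}$$

Let $f_\pm(u)=(4\rho^3)^{-1}\xi(z)\log z$ at $z=u\pm is$, with the principal logarithm. These are Schwartz functions. By (9), the elements

$$y_\pm=Q(\pm s)\big(|f_\pm\rangle\langle\xi_{\mp s}|\big)^\sharp P(\pm s)$$

satisfy $[K'(\pm s),y_\pm]=b_0(\pm s)+O(\alpha)$. The bound (16) and uniqueness give $(G_\pm b_0)(\pm s)=y_\pm+O(\alpha)$. Using Lemma 1 and $\langle u\xi,\xi\rangle=0$, we find

$$\ell(b_0)=\frac1{4\rho^3}\Big(\int_{\mathbb R+is}-\int_{\mathbb R-is}\Big)z\,\xi(z)^2\log z\,dz+O(\alpha)=-\frac{i\sqrt\pi}{4\rho^3}+O(\alpha).\tag{19}$$

The last step collapses the contours onto the negative axis, across which the logarithm jumps by $2\pi i$.

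By (10), $\ell$ vanishes on the space of Lemma 3. Since $\ell\ne0$, that space is exactly its kernel. The second claim follows from (18) and (19), because $1\pm i/\sqrt3$ are independent over $\mathbb R$. ∎

## IV. Exact transporting states

### A. Cancellation of tunneling

We look for $x\in Q\mathcal B_sP$ and real $\nu$ such that the range of the idempotent $P+x$ is invariant under $K_\nu=K_0-\sum_j\nu_jS_j$. The condition is $(Q-x)[K_\nu,P+x]=0$, which expands to

$$\mathcal Lx=\sum_j\nu_jb_j+\mathcal N(x,\nu),\tag{20}$$

$$\mathcal N(x,\nu)=-B+\sum_j\nu_jQ[S_j,x]P+x\Big(B-\sum_j\nu_jb_j\Big)^*x.$$

Given $(x,\nu)$, Lemma 4 provides a unique real $\nu'$ for which $b=\sum_j\nu_j'b_j+\mathcal N(x,\nu)$ satisfies $\ell(b)=0$. Put $x'=G_+b=G_-b$. The pair $(x',\nu')$ depends real-linearly on $\mathcal N$, and

$$\|x'\|_s+|\nu'|\le C\|\mathcal N\|_s.$$

We have $\|B\|_s=O(\alpha)$, $\|b_j\|_s=O(1)$ and $\|S_j\|_s=O(\alpha^{-1/2})$. On a ball of radius $C'\alpha$ it follows that $\mathcal N=-B+O(\alpha^{3/2})$, with Lipschitz constant $O(\alpha^{1/2})$. For large $C'$ and small $\alpha$, the map $(x,\nu)\mapsto(x',\nu')$ is thus a contraction of this ball.

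Its fixed point solves (20), with $\nu=O(\alpha)$, and (8) gives (3). By (17) every solution in the ball is a fixed point, so the solution is unique there. No arithmetic property of $\beta$ has been used.

The orthogonal projection onto the invariant range is

$$\Pi=(P+x)(1+x^*x)^{-1}(P+x)^*=P+O(\alpha).$$

From $(P+x)\Pi=\Pi$ and $(1-\Pi)(P+x)=0$ we get $(1-\Pi)[K_\nu,\Pi]=0$. Together with its adjoint, this gives $[K_\nu,\Pi]=0$. On the lattice this reads $[H,\Pi]=0$. Finally, the pair $(\Pi,\nu)$ is admissible at width $s/2$, so $\Pi$ has the stated trace and Chern number.

### B. Spectrum and drift

The lattice counterpart of $w$ is $\hat w=\rho(\epsilon_2X-\epsilon_1Y)$. Put $c_0=6\rho\sum_j\epsilon_j^{-2}$, a number of order $1/\alpha$. Complex translation adds $ic_0s$ to the linear part of $K_\nu$, while on the lattice it leaves $\mathbf F\cdot\mathbf R$ unchanged. Hence

$$\operatorname{Im}H(s)=\varkappa(\operatorname{Im}K_\nu(s)-c_0s).$$

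By the last step in the proof of Lemma 2, this form is at most $-\varkappa c_0s/2$ on $\operatorname{Ran}\Pi(s)$. Therefore

$$\|e^{-itH(s)}\Pi(s)\|\le Ce^{-\varkappa c_0st/2},\qquad t\ge0.\tag{21}$$

By (10), $\langle\psi,e^{-itH}\Pi\psi\rangle$ decays exponentially for every finitely supported $\psi$. The spectral measure of $\Pi\psi$ thus has a real-analytic density. This proves that the spectrum on $\operatorname{Ran}\Pi$ is absolutely continuous and equals $\mathbb R$.

Next let $v=i[K_\nu,w]\in\mathcal A$. On the lattice $i[H,\hat w]=\varkappa(v+c_0)$, so

$$\hat w(t)-\hat w-\varkappa c_0t=\varkappa\int_0^te^{it'H}ve^{-it'H}dt'.\tag{22}$$

Here $\varkappa c_0=\rho(\epsilon_2v_x^*-\epsilon_1v_y^*)$ is the value of the linear form $\hat w$ on $\mathbf v^*$. Since $\|v\|=O(1/\alpha)$ and $\|vp^\sharp\|=O(1)$, we have $\|v\Pi\|=O(1)$. Along the field, energy conservation gives

$$\|\mathbf F\cdot(\mathbf R(t)-\mathbf R)\|\le2(J_x+J_y).\tag{23}$$

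The coefficients of $\hat w$ are of order $\sqrt\alpha$, and $\varkappa$ is of order $\sqrt\alpha\,|\mathbf F|$. So (22) and (23) imply (4).

It remains to exclude eigenvalues for irrational $\beta$. Suppose that $\psi$ is a normalized eigenvector. Its magnetic translates $\psi^{(n)}$ have distinct energies, so they are orthonormal. For every site $m$,

$$\sum_n|\langle\psi^{(n)},\delta_m\rangle|^2=\sum_n|\psi_{m-n}|^2=1.\tag{24}$$

They therefore form a basis, which contradicts the presence of absolutely continuous spectrum. Theorem 1 is proved. ∎

### C. Prescribed hopping amplitudes

*Proof of Corollary 3(a).* We first check that $\nu$ is continuous in $\alpha$ at fixed $\beta$. Let $\alpha_k\to\alpha>0$. By (20) and Cauchy's estimate, the solutions $x_k$ and their first derivatives are bounded at width $s/2$. Along a subsequence, $\nu_k$ converges and the Fourier series of $x_k$ converge in $\ell^2$.

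Then $x_k$ and $x_k^*$ converge strongly on the lattice. The limit has bounded first derivatives at width $s/2$, so it belongs to $\mathcal B_{s/2}$, with norm $O(\alpha)$. The coefficients of (20) are strongly continuous in $\alpha$ by (11), so the limit solves (20). Uniqueness at width $s/2$ gives $\nu_k\to\nu(\alpha)$.

By (3), the required anisotropy is

$$J_y/J_x=\beta\Big[1+\frac{\pi\alpha}{\sqrt3}(\beta^{-1/3}-\beta^{1/3})+O(\alpha^2)\Big].$$

Let the prescribed ratio be $r<1$, and fix a small $\alpha_1$. For all $\beta$ slightly below $r$, this expression exceeds $r$ at $\alpha_1$ and tends to $\beta<r$ as $\alpha\to0$. It therefore equals $r$ at some $\alpha$. Rescaling $\mathbf F$ then matches both amplitudes. The case $r>1$ is symmetric. ∎

*Proof of Corollary 3(b).* Fix $J_x=J_y$. The fields with $\beta$ near $1$ and $|\nu|<\alpha$ form a non-empty open set. For any of them we can solve (20) on the upper edge alone, by contraction with $G_+$ and with $\nu$ fixed. The proof of (21) then shows that $e^{-itH(s)}$ decays on the range of $(P+x)(s)$.

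Suppose that $\beta$ is rational, so that $\mathbf F\cdot\mathbb Z^2=f\mathbb Z$ for some $f>0$. The primitive magnetic translation orthogonal to $\mathbf F$ decomposes $H$ into analytic fibers with compact resolvent. An eigenvalue of $H$ would be an eigenvalue of every fiber. Choosing a unit eigenvector in each fiber gives an eigenvector of $H$ whose magnetic translates are all orthonormal.

By (24) these translates form a basis, so $e^{-2\pi iH/f}$ is a scalar of modulus one. The same then holds for $e^{-2\pi iH(s)/f}$, which contradicts the decay. Thus no rational direction in our open set gives eigenvalues.

In a strongly resolvent-continuous family of self-adjoint operators, the parameters without eigenvalues form a $G_\delta$ set [18]. We have shown that this set is dense. Intersecting it with the irrational directions completes the proof. ∎

## V. Wave packet dynamics for Diophantine $\beta$

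In this section $K=K_\nu$ is the operator found in Sec. IV A, and $Q=1-\Pi$. We work on $L^2(\mathbb R)$, where

$$T_n^*KT_n=K+\omega_n,\qquad T_n^*wT_n=w+w_n,$$

with $\omega_n=12\pi\sum_jn_j\epsilon_j^{-3}\propto\beta n_1+n_2$ and $w_n=2\pi\rho(n_1/\epsilon_1-n_2/\epsilon_2)$. Let $\Omega$ and $W$ be the diagonal operators on $\ell^2(\mathbb Z^2)$ with entries $\omega_n$ and $w_n$.

Define $Z_f\delta_n=T_nf$. For Schwartz $f$ this operator is bounded, since $Z_fZ_f^*=(|f\rangle\langle f|)^\sharp$.

### A. The transporting subspace

The operator $Z=\Pi Z_\xi$ maps $\ell^2$ isomorphically onto $\operatorname{Ran}\Pi$, because $Z^*Z=1+O(\alpha)$ and $ZZ^*=\Pi+O(\alpha)$. We have

$$KZ=Z(\Omega+h),\qquad h=(Z^*Z)^{-1}Z^*Z_{K\xi}.$$

By covariance, $h=\sum_nh_n\mathsf S_n$ is a twisted convolution. Here $\mathsf S_n$ are unitary shifts with phases, and $[\Omega,\mathsf S_n]=\omega_n\mathsf S_n$. Conjugation by $e^{\mp sW}$ replaces $\xi,K,\Pi$ by their complex translates. Hence

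$$\|h\|_s:=\max_\pm\|e^{\mp sW}he^{\pm sW}\|=O(\alpha).$$

We remove $h$ by a KAM iteration of the type used in [17]. Put $y=\sum_{n\ne0}h_n\omega_n^{-1}\mathsf S_n$. The Cauchy–Schwarz inequality and the Diophantine condition give

$$\sum_n|y_n|e^{s'|w_n|}\le\sqrt2\,\|h\|_s\Big(\sum_{n\ne0}\frac{e^{-2(s-s')|w_n|}}{\omega_n^2}\Big)^{1/2}\le\frac{C\|h\|_s}{(s-s')^k},$$

where $C,k$ depend only on $\beta$. Since $[\Omega,y]=h-h_0$,

$$(1+y)(\Omega+h)(1+y)^{-1}=\Omega+h_0+y(h-h_0)(1+y)^{-1}.$$

Iterate with the widths $s(1+2^{-j})/2$. The successive errors obey $e_{j+1}\le C2^{kj}e_j^2$, so the iteration converges for small $\alpha$. We obtain an invertible twisted convolution $\Xi$ with

$$(\Omega+h)\Xi=\Xi(\Omega+E_0),\qquad\sum_n|\Xi_n|e^{s|w_n|/2}<\infty.$$

Write $Z\Xi=Z_{\xi_*}$ and normalize $\xi_*$. The vectors $T_n\xi_*$ are eigenvectors of $K$ with the distinct eigenvalues $E_0+\omega_n$. They form an orthonormal basis of $\operatorname{Ran}\Pi$. Moreover,

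$$wZ_{\xi_*}-Z_{\xi_*}W=[w,\Pi]Z_\xi\Xi+\Pi Z_{w\xi}\Xi+Z[W,\Xi]\quad\text{is bounded}.\tag{25}$$

From now on $\alpha$ is fixed, and constants may depend on it.

### B. The complementary subspace

Let $\mathcal G$ be the span of the functions $u^ke^{-u^2/2+\lambda u}$, $\lambda\in\mathbb C$, and let $\mathcal D=Q\mathcal G$. This is a core for $K$ on $\operatorname{Ran}Q$, invariant under $K$ and all $T_n$.

Apply (15) to the pair $(\Pi,\nu)$ at width $s/2$. For $f,f'\in\mathcal D$ it shows that the spectral density

$$m_E(f',f)=\frac1{2\pi}\int e^{-itE}\langle f',e^{itK}f\rangle\,dt$$

is smooth in $E$. Each derivative is bounded in terms of $\|f_{\pm s/2}\|$ and $\|f'_{\pm s/2}\|$.

We claim that the form $m_E$ has rank one. For $f=Q\varphi$ with $\varphi\in\mathcal G$, put $b=Z_fZ_{\xi_*}^*$. Expanding $\Xi$ expresses $b$ as a series in the elements $Q(|\varphi\rangle\langle T_n\xi|)^\sharp\Pi$, convergent in $\mathcal B_{s/2}$. Also

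$$(e^{it\mathcal L}b)\xi_*=e^{it(K-E_0)}f,$$

where now $\mathcal L=[K,\cdot]$. Thus $G_+^{E-E_0}b=G_-^{E-E_0}b$ implies $m_E(\cdot,f)=0$, and Lemma 3 bounds the rank by one. The set where $m_E\ne0$ is open, non-empty and invariant under the dense group $\{\omega_n\}$. It is therefore all of $\mathbb R$.

Locally we may now write $m_E(f',f)=\overline{\Phi f'(E)}\,\Phi f(E)$, with $\Phi f=m_E(f_0,f)/m_E(f_0,f_0)^{1/2}$. Different choices of $f_0$ differ by smooth phases, which can be matched along the line. This gives a unitary map $\Phi:\operatorname{Ran}Q\to L^2(dE)$ that diagonalizes $K$, and

$$(\Phi T_nf)(E)=e^{i\phi_n(E)}(\Phi f)(E-\omega_n)$$

with smooth phases $\phi_n$.

Multiplying $\Phi$ by $e^{i\chi}$ adds $\chi(E)-\chi(E-\omega_n)$ to $\phi_n$. We first choose $\chi$ so that $\phi_{(1,0)}=0$. Since the $T_n$ commute up to constants, $\phi_{(0,1)}$ is then the sum of an affine function and a function of period $\omega_{(1,0)}$. Because $\beta$ is Diophantine, a smooth periodic $\chi$ removes the non-constant periodic part. We arrive at

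$$\phi_n(E)=t_nE+\text{const},\qquad t_n=n_2t_*.$$

Here $t_*\ne0$. Otherwise the $T_n$ would be translations by a dense group, up to phases. Then $\langle f,T_nf\rangle$ could not be square summable for $f\neq 0$, although $Z_f$ is bounded for $f\in\mathcal D$. So the points $(\omega_n,t_n)$ form a lattice, and $w_n=\lambda t_n+\lambda'\omega_n$ for some real $\lambda,\lambda'$.

Each $\Phi f$ with $f\in\mathcal D$ is a Schwartz function. Indeed, given $E$, choose $n$ with $|E-\omega_n|+|w_n|\le C$. The weighted norms of $T_n^{-1}f$ are bounded uniformly, and $|t_n|\le C(1+|E|)$. Hence $|\partial_E^k\Phi f|\le C_{k,f}(1+|E|)^k$. Applying this to $K^mf$ for all $m$ gives rapid decay.

Introduce the time operator $\hat t=\Phi^{-1}(-i\partial_E)\Phi$, and put on $\mathcal D$

$$O=Qw-\lambda\hat t-\lambda'K.$$

This operator is symmetric and commutes with every $T_n$. Moreover, $Z_{Of}$ is bounded for each $f\in\mathcal D$. For the terms with $w$ and $K$, this holds because $[w,Q]\in\mathcal A$ and $[K,Q]=0$. For the term with $\hat t$, it holds because lattice translates of a Schwartz function have a rapidly decaying Gram matrix.

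The integral of $(|g_z\rangle\langle g_z|)^\sharp/2\pi$ over a cell of the lattice $\{z_n\}$ is the identity. A sufficiently fine Riemann sum is therefore invertible. Consequently, finitely many operators $Z_{f_i}$, with $f_i\in\mathcal D$, together map onto $\operatorname{Ran}Q$. Since $OZ_{f_i}=Z_{Of_i}$ on finite sequences, the closure of $O$ is everywhere defined. Hence $O$ is bounded.

### C. Non-spreading packets

By (25) and the boundedness of $O$ and $[w,\Pi]$,

$$w=Z_{\xi_*}WZ_{\xi_*}^*+(\lambda\hat t+\lambda'K)Q+O'$$

on the core $\operatorname{span}\{T_n\xi_*\}\oplus\mathcal D$ of $K$, with $O'$ bounded. Since $i[K,\hat t]=-1$, we get $v=-\lambda Q+i[K,O']$. Integration gives

$$\sup_t\Big\|\int_0^te^{it'K}ve^{-it'K}dt'+\lambda tQ\Big\|\le2\|O'\|.$$

This is an estimate in $\mathcal A$, so it also holds on the lattice. By (22),

$$\hat w(t)-\hat w=\varkappa t\,(c_0-\lambda Q)+O(1).\tag{26}$$

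The left side has zero trace per site, because $\mathcal T(i[H,\hat w])=0$ and $\mathcal T$ is invariant under the evolution. Thus $\lambda=c_0/(1-\alpha)$. Together with (23), this proves (5).

Both velocities in (26) are non-zero. Multiply (26) by $e^{-itH}$ and take matrix elements between $\psi$ and $\Pi\psi$, or between $\psi$ and $Q\psi$. For finitely supported $\psi$ this gives $\langle\psi,e^{-itH}\psi\rangle=O(1/|t|)$. This function is square integrable, so the spectral measure of $\psi$ is absolutely continuous. Theorem 2 is proved. ∎

## VI. Open problems

We have shown that the rationality of $\beta$ does not determine the spectral type of the Hamiltonian (1). At the parameters (3), the finite localization length estimated in [1] is replaced by permanent drift. For Diophantine $\beta$, Eq. (5) is an exact version of the comet-like motion seen there. The head moves at $\mathbf v^*$, the rest moves backwards at speed $|\mathbf F|/2\pi(1-\alpha)$, and both parts keep a bounded width.

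The effect requires one complex amplitude to vanish, so our results do not contradict localization at typical parameters. They also leave several questions open. We have not estimated $\alpha_0$, nor followed the parameters (3) up to $\alpha=1/2$. For irrational directions that are not Diophantine, we have not excluded singular continuous spectrum on $\operatorname{Ran}(1-\Pi)$. For $J_x=J_y$, Corollary 3(b) disproves the conjecture of [2], but it does not decide whether a Diophantine direction can be delocalized.

Finally, the participation ratio computed in [1] shows strong, unexplained oscillations as the field varies. It would be interesting to know whether its peaks mark near passages to points where the tunneling amplitude vanishes.
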